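# Short proofs of the Maddox–Miller theorems on F-nilpotent singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maddox and Miller proved four main theorems on F-nilpotence, concerning gluing, Segre products, Fermat hypersurfaces and Veronese subrings. We prove all four directly from textbook facts about cohomology. The proofs do not use the Hartshorne–Speiser–Lyubeznik theorem, the Goto–Watanabe formula, test elements, or any earlier result on F-nilpotent rings. They also replace the known inequalities for the F-depth of Segre products and Veronese subrings by exact formulas.

## 1. Introduction

### Definitions

All rings are noetherian of prime characteristic $p$. Let $(R,\mathfrak m)$ be local, or standard graded over a field $k$. **Graded rings are always standard graded of positive dimension.**

Write $H^j(R)=H^j_{\mathfrak m}(R)$, and let $F$ be the Frobenius action on it. A class $\xi$ is *nilpotent* if $F^e\xi=0$ for some $e$. Let $\overline H^j(R)$ be the quotient of $H^j(R)$ by the submodule of nilpotent classes. Then $F$ acts injectively on $\overline H^j(R)$. In the graded case $F$ multiplies degrees by $p$, so $\overline H^j(R)$ is graded. With $\inf\varnothing=\infty$, put

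$$
\begin{aligned}
f(R)&=\inf\{j:\overline H^j(R)\neq0\},\\
g(R)&=\inf\{j:\overline H^j(R)\text{ has infinite length}\},\\
b(R)&=\inf\{j:\overline H^j(R)_0\neq0\}\qquad(R\text{ graded}).
\end{aligned}
$$

Here $f$ is Lyubeznik's F-depth [Ly], $g$ is the generalized F-depth of [MM], and $b$ is the invariant of [MM, §5.2].

Let $d=\dim R$, and let $R^\circ$ be the set of elements lying in no minimal prime. The ring $R$ is

- *weakly F-nilpotent* if $f(R)\ge d$;
- *generalized weakly F-nilpotent* if $g(R)\ge d$;
- *F-nilpotent* if it is weakly F-nilpotent and every element of the tight closure of zero in $H^d(R)$ is nilpotent.

This tight closure consists of the $\xi$ for which some $c\in R^\circ$ satisfies $cF^e\xi=0$ for all $e\gg0$.

The Segre product is $R\#S=\bigoplus_t R_t\otimes_kS_t$. The Veronese subrings are $R^{(n)}=\bigoplus_tR_{nt}$ for $n\ge1$.

### The theorems

The following are the four main theorems of Maddox and Miller [MM].

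**Theorem A.** *Let $R$ be local of dimension $d$, with proper ideals $\mathfrak a_1,\mathfrak a_2$ such that $\mathfrak a_1\cap\mathfrak a_2=0$. Suppose $\dim R/\mathfrak a_1=\dim R/\mathfrak a_2=d$ and $\dim R/(\mathfrak a_1+\mathfrak a_2)\ge d-1$. If these three quotients are (generalized) weakly F-nilpotent, so is $R$.*

**Theorem B.** *Let $R,S$ be graded over $k$, of dimension at least $2$, and let $T=R\#S$. If $R$ and $S$ are generalized weakly F-nilpotent, so is $T$. If $R$ and $S$ are weakly F-nilpotent, then $T$ is weakly F-nilpotent if and only if $b(R)=b(S)=\infty$, and in that case $b(T)=\infty$.*

**Theorem C.** *Let $n\ge2$ and $R=k[x_0,\dots,x_n]/(x_0^\ell+\dots+x_{n-1}^\ell-x_n^\ell)$. If $p\equiv-1\pmod\ell$, then $R\#k[u,v]$ is weakly F-nilpotent.*

**Theorem D.** *Let $R$ be graded. If $R$ is (generalized) weakly F-nilpotent, so is every $R^{(n)}$. If $R$ is F-finite, weakly F-nilpotent, and F-nilpotent on the punctured spectrum, then the following are equivalent:*

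- (a) *$R$ is F-nilpotent;*
- (b) *$b(R)=\infty$;*
- (c) *every $R^{(n)}$ is F-nilpotent;*
- (d) *some $R^{(n)}$ is F-nilpotent.*

We have omitted the hypotheses of [MM] that our proofs do not use. These are F-finiteness (except where stated), equidimensionality and $d\ge2$ in A, and $p>\ell$ in C. In B, their standing assumption of depth at least $2$ is weakened to dimension at least $2$. Some such assumption is needed, since $R\#k[u]=R$.

### Previous proofs

The simplest proofs of these theorems that I know are those of [MM]. All numbering below refers to the preprint. The exact-sequence inequality behind A was later generalized in [CMM], again using the Hartshorne–Speiser–Lyubeznik (HSL) theorem. The 2026 survey [MM2] refers to [MM] for the graded theory.

Frobenius on Fermat hypersurfaces was computed earlier in [Bl] and [KMSZ]. The criterion (a)⇔(b) goes back to Srinivas and Takagi [ST, Example 2.7] for rings that are F-rational on the punctured spectrum.

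### What is new

Mayer–Vietoris, Künneth and duality also underlie the original proofs. We apply them in their textbook forms and remove the intermediate theory.

| | The proof in [MM] uses | The proof here uses |
|---|---|---|
| A | The HSL theorem, Lemma 2.11, Theorem 3.5, and upper bounds on F-depth drawn from [Ly] and [KMPS] | One diagram chase |
| B | The Goto–Watanabe formula [GW], whose three kinds of summands are analysed by nil-supports in Theorems 6.3 and 6.5 | The action of $F$ on one product $\alpha\otimes\beta$, in two degrees |
| C | A multinomial expansion and an estimate of exponents | A comparison of weights modulo $\ell$ |
| D | Two results imported from [KMPS], and an identification of the tight closure quotients of $R$ and $R^{(n)}$ | One lemma, proved here from local duality |

The graded argument gives more than Theorem B and the first part of Theorem D.

**Theorem 1.** *For graded rings $R,S$ over any field $k$ of characteristic $p$, we have $f(R)=\min\{b(R),g(R)\}$ and*

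$$
\begin{aligned}
b(R^{(n)})&=b(R), & g(R^{(n)})&=g(R),\\
b(R\#S)&=\min\{b(R),b(S)\},\qquad & g(R\#S)&=g(R)+g(S)-1.
\end{aligned}
$$

*Consequently $f(R^{(n)})=f(R)$ and $f(R\#S)=\min\{b(R),\,b(S),\,g(R)+g(S)-1\}$.*

Since $g\ge f$, these equalities contain the lower bounds of [MM, Theorems 6.3, 6.5 and 7.3]. I have not found the exact formulas for $f$ and $g$ in the literature.

## 2. Standard facts used

**Local cohomology** [BH, §§3.5–3.6]. The Čech complex on generators of any $\mathfrak m$-primary ideal computes $H^j(R)$, and $F$ raises its entries to the $p$-th power. The modules $H^j(R)$ are artinian and vanish for $j>\dim R$. They vanish for $j<\dim R$ if $R$ is Cohen–Macaulay. For graded $R$, they equal $H^j(R_{\mathfrak m})$ and vanish in large degrees. The module $H^{n+1}(k[x_0,\dots,x_n])$ has as a basis the monomials $x_0^{-a_0}\cdots x_n^{-a_n}$ with all $a_i\ge1$.

**Künneth formula** [St, Tag 0BED]. For line bundles $L,M$ on projective $k$-schemes $X,Y$, pullback and cup product give an isomorphism

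$$H^\bullet(X,L)\otimes_kH^\bullet(Y,M)\cong H^\bullet(X\times_k Y,L\boxtimes M).$$

If $X=\operatorname{Proj}R$ and $Y=\operatorname{Proj}S$, then $\operatorname{Proj}(R\#S)=X\times_kY$, with $\mathcal O(t)=\mathcal O_X(t)\boxtimes\mathcal O_Y(t)$ [Ha, Ex. II.5.11]. In particular $\dim R\#S=\dim R+\dim S-1$.

**Local duality** [BH, §3.5]. Let $Q$ be a regular local ring, $E$ the injective hull of its residue field, and $(-)^\vee=\operatorname{Hom}_Q(-,E)$. This functor is exact and faithful, and it preserves finite length. For finitely generated $M$, there is a natural isomorphism $H^i(M)\cong\operatorname{Ext}_Q^{\dim Q-i}(M,Q)^\vee$.

## 3. Gluing

We use the familiar observation that the annihilator of $\overline H=\overline H^j(R)$ is a radical ideal (compare [MM2, §3.2]). Indeed, if $x^N\overline H=0$ and $p^e\ge N$, then $F^e(x\xi)=x^{p^e}F^e\xi=0$ for all $\xi\in\overline H$. Injectivity of $F$ gives $x\overline H=0$. Since $\overline H$ is artinian, it has finite length exactly when $\mathfrak m\overline H=0$.

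So, as in [CMM], we can treat $f$ and $g$ together. They are the cases $I=R$ and $I=\mathfrak m$ of

$$\phi(-)=\inf\{j:I\,\overline H^j(-)\ne0\}.$$

**Proof of Theorem A.** It suffices to prove the inequality

$$\phi(R)\ge\min\{\phi(R/\mathfrak a_1),\ \phi(R/\mathfrak a_2),\ \phi(R/(\mathfrak a_1+\mathfrak a_2))+1\}.$$

Let $j$ be less than the right side. The sequence $0\to R\to R/\mathfrak a_1\oplus R/\mathfrak a_2\to R/(\mathfrak a_1+\mathfrak a_2)\to0$ gives an exact sequence commuting with $F$:

$$H^{j-1}(R/(\mathfrak a_1+\mathfrak a_2))\xrightarrow{\ \delta\ }H^j(R)\longrightarrow H^j(R/\mathfrak a_1)\oplus H^j(R/\mathfrak a_2).$$

Take $x\in I$ and $\xi\in H^j(R)$. The image of $x\xi$ on the right is nilpotent, so $F^e(x\xi)=\delta\zeta$ for some $e$ and $\zeta$. Then $F^e(x^2\xi)=\delta(x^{p^e}\zeta)$, which is nilpotent because $x^{p^e}\zeta$ is. Thus $x^2$, and hence $x$, kills $\overline H^j(R)$. ∎

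## 4. Segre products and Veronese subrings

Only two degrees matter: degree zero, and any one sufficiently negative degree.

**Lemma 2.** *Let $R$ be graded and $M=\overline H^j(R)$. Either $M=M_0$ and $M$ has finite length, or $M_t\neq0$ for all $t\ll0$.*

*Proof.* If $M=M_0$, then the artinian module $M$ is killed by $\mathfrak m$, so it has finite length.

Suppose $M\ne M_0$. The injective map $F$ multiplies degrees by $p$, and $M$ vanishes in large degrees. So $M$ has no positive part, and it is nonzero in arbitrarily negative degrees. The socle of $M$ is finite-dimensional, so it lies in degrees $\ge t_0$ for some $t_0$. If $t<t_0$ and $M_t\ne0$, then $R_1M_t\neq0$, since $R_1$ generates $\mathfrak m$. Hence $M_{t+1}\ne0$. It follows that $M_t\ne0$ for every $t\le t_0$. ∎

**Proof of Theorem 1.** Lemma 2 shows that $f=\min\{b,g\}$ and that

$$g(R)=\inf\{j:\overline H^j(R)_t\neq0\}\qquad\text{for every }t\ll0.\tag{1}$$

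*Veronese subrings.* Let $x_1,\dots,x_r$ span $R_1$. The Čech complex of $R^{(n)}$ on the $x_i^n$ is the part of the Čech complex of $R$ in degrees divisible by $n$. Thus $H^j(R^{(n)})_t=H^j(R)_{nt}$, compatibly with $F$. Taking $t=0$ gives the formula for $b$. Taking $t\ll0$ gives the formula for $g$.

*Segre products.* Let $X=\operatorname{Proj}R$ and $Y=\operatorname{Proj}S$. Both are nonempty. Deleting the first term $R$ from the Čech complex of $R$ leaves, in degree $t$, the Čech complex of $\mathcal O_X(t)$. For $t\le0$, the deleted term $R_t$ is $0$ or $k$, and it injects into $H^0(X,\mathcal O(t))$. So, compatibly with $F$,

$$H^0(R)_t=0,\qquad H^1(R)_t=H^0(X,\mathcal O(t))/R_t,\qquad H^{i+1}(R)_t=H^i(X,\mathcal O(t))\quad(i\ge1).$$

Call a class $\alpha\in H^i(X,\mathcal O(t))$ *persistent* if its image in $H^{i+1}(R)$ is not nilpotent. Explicitly:

- for $t<0$, this means $F^e\alpha\ne0$ for all $e$;
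- for $t=0$, it means $F^e\alpha\notin k\cdot1\subseteq H^\bullet(X,\mathcal O)$ for all $e$.

The least cohomological degree of a persistent class is $b(R)-1$ when $t=0$. By (1), it is $g(R)-1$ when $t\ll0$. The same applies to $S$ and $R\#S$.

By the Künneth formula, every class in $H^i(X\times Y,\mathcal O(t))$ is a sum of products $\alpha\otimes\beta$ whose cohomological degrees add up to $i$. A persistent sum has a persistent term, so we need only consider products. Cup product multiplies the entries of Čech cochains, and therefore

$$F^e(\alpha\otimes\beta)=F^e\alpha\otimes F^e\beta.$$

Let $t<0$. A tensor product of two vectors is nonzero exactly when both are nonzero. So $\alpha\otimes\beta$ is persistent exactly when **both** factors are. Taking $t\ll0$ gives

$$g(R\#S)-1=(g(R)-1)+(g(S)-1).$$

Let $t=0$. If $\alpha\otimes\beta$ is persistent, then **at least one** factor is, since a product of constants is constant. Conversely, if $\alpha$ is persistent then so is $\alpha\otimes1$, and likewise for $\beta$ and $1\otimes\beta$. Hence

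$$b(R\#S)=\min\{b(R),b(S)\}.\qquad∎$$

**Proof of Theorem B.** Under either hypothesis, $g(R)\ge\dim R$ and $g(S)\ge\dim S$. Theorem 1 gives $g(T)\ge\dim T$, which is the first assertion. It also shows that $T$ is weakly F-nilpotent exactly when

$$b(T)=\min\{b(R),b(S)\}\ge\dim T.$$

If $b(R)$ is finite, then $b(R)\le\dim R<\dim T$, and likewise for $S$. So the condition is $b(R)=b(S)=\infty$, and then $b(T)=\infty$. ∎

## 5. Fermat hypersurfaces

We use the classical decomposition of the cohomology of a Fermat hypersurface by characters (see [SK]), written as a grading.

**Proof of Theorem C.** The rings $R$ and $k[u,v]$ are Cohen–Macaulay of dimensions $n$ and $2$, and $H^2(k[u,v])_0=0$. By Theorem B, it suffices to show that $F$ vanishes on $H^n(R)_0$.

Let $P=k[x_0,\dots,x_n]$, and let $h$ be the Fermat polynomial. Give a monomial $x^a$ the *weight* $a\bmod\ell\in(\mathbb Z/\ell)^{n+1}$. Since $h$ has weight zero, $R$ and its Čech complex are graded by weight as well as degree. Frobenius multiplies weights by $p\equiv-1$.

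The sequence $0\to P(-\ell)\xrightarrow{h}P\to R\to0$ embeds $H^n(R)_0$ in $H^{n+1}(P)_{-\ell}$, preserving weights. So every weight occurring in $H^n(R)_0$ has the form $-a$, with all $a_i\ge1$ and $\sum a_i=\ell$.

If $F$ were nonzero on $H^n(R)_0$, two such weights $-a$ and $-a'$ would be opposite. Each $a_i+a_i'$ would then be a positive multiple of $\ell$, giving

$$2\ell=\sum_{i=0}^n(a_i+a_i')\ge(n+1)\ell.$$

This contradicts $n\ge2$. ∎

## 6. F-nilpotence of Veronese subrings

We fix one multiplier $c$, rather than studying the whole tight closure of zero. This removes the need for test elements or a localization theorem for tight closure.

Dualizing Frobenius is a standard method [ST, KMPS]. Passing to a generic point of a stable support is a device from Gabber's stabilization argument (see [BB, Proposition 2.14]). We do not use the stabilization theorem itself.

**Lemma 3.** *Let $(A,\mathfrak m)$ be an F-finite local ring of dimension $d$ that is a quotient of a regular local ring $Q$. Suppose $A_{\mathfrak p}$ is F-nilpotent for all primes $\mathfrak p\ne\mathfrak m$. Then, for each $c\in A^\circ$, the module*

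$$K=\{\xi\in H^d(A):cF^e\xi=0\text{ for all }e\ge0\}$$

*has finite-length image in $\overline H^d(A)$.*

*Proof.* For a prime $\mathfrak p$ of $A$, put

$$H(\mathfrak p)=H^{d-\dim A/\mathfrak p}(A_{\mathfrak p}),\qquad K(\mathfrak p)=\{\xi\in H(\mathfrak p):cF^e\xi=0\text{ for all }e\ge0\}.$$

Thus $K=K(\mathfrak m)$. Since $d-\dim A/\mathfrak p\ge\dim A_{\mathfrak p}$, the module $H(\mathfrak p)$ is either zero or the top local cohomology of $A_{\mathfrak p}$. Also $c/1\in(A_{\mathfrak p})^\circ$. So every element of $K(\mathfrak p)$ is nilpotent when $\mathfrak p\ne\mathfrak m$.

Let $D=\operatorname{Ext}_Q^{\dim Q-d}(-,Q)$ and $\omega=D(A)$. View $\mathfrak p$ also as a prime of $Q$. Since $\dim Q_{\mathfrak p}=\dim Q-\dim A/\mathfrak p$, local duality over $Q_{\mathfrak p}$ identifies $H(\mathfrak p)$ with $(\omega_{\mathfrak p})^\vee$.

Let $F^e_*A$ denote $A$ with scalars acting through their $p^e$-th powers. It is a finitely generated $A$-module. For $a\in A$, apply $D$ to the linear map $A\to F^e_*A$, $r\mapsto ar^{p^e}$, and call the image $\omega(a,e)\subseteq\omega$. By naturality of duality, for $\xi\in H(\mathfrak p)$,

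$$aF^e\xi=0\iff\xi\text{ vanishes on }\omega(a,e)_{\mathfrak p}.$$

Set

$$\tau=\sum_{e\ge0}\omega(c,e),\qquad W_e=(\omega(1,e)+\tau)/\tau.$$

Then $K(\mathfrak p)=((\omega/\tau)_{\mathfrak p})^\vee$. Restricting functionals to $(W_e)_{\mathfrak p}$ gives

$$K(\mathfrak p)/(K(\mathfrak p)\cap\ker F^e)\cong((W_e)_{\mathfrak p})^\vee.\tag{2}$$

The finitely generated modules $W_e$ form a decreasing chain, because $F^{e+1}$ factors through $F^e$. Their supports are closed, so they equal a fixed set $Z$ for all $e\ge e_0$, say.

Suppose $\mathfrak p\ne\mathfrak m$ is minimal in $Z$. Then $(W_{e_0})_{\mathfrak p}$ has finite length. By (2), finitely many elements generate $K(\mathfrak p)$ modulo $\ker F^{e_0}$. These elements are nilpotent, so a single $F^e$ with $e\ge e_0$ kills all of $K(\mathfrak p)$. By (2) again, $(W_e)_{\mathfrak p}=0$. This contradicts $\mathfrak p\in Z$.

Hence $Z\subseteq\{\mathfrak m\}$, and $W_{e_0}$ has finite length. By (2) at $\mathfrak m$, so does $K/(K\cap\ker F^{e_0})$. This module surjects onto the image of $K$ in $\overline H^d(A)$. ∎

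**Proof of Theorem D.** Put $d=\dim R=\dim R^{(n)}$. The first assertion follows from Theorem 1. The implications (c)⇒(a)⇒(d) follow by taking $n=1$.

(d)⇒(b). Since $b(R)=b(R^{(n)})$, it suffices to show that any F-nilpotent graded ring $S$ of dimension $d$ has $b(S)=\infty$. Only $H^d(S)_0$ needs checking. As $d>0$, prime avoidance gives a homogeneous $c\in S^\circ$ of positive degree. Replacing $c$ by a power, we may assume $H^d(S)_{\deg c}=0$. Then $cF^e\xi=0$ for all $\xi\in H^d(S)_0$ and all $e$. So every such $\xi$ is nilpotent.

(b)⇒(c). We already know that $R^{(n)}$ is weakly F-nilpotent. Suppose $\xi\in H^d(R^{(n)})\subseteq H^d(R)$ and $c\in(R^{(n)})^\circ$ satisfy $cF^e\xi=0$ for $e\gg0$. We must show that $\xi$ is nilpotent. Replacing $\xi$ by a Frobenius iterate, we may assume $cF^e\xi=0$ for all $e\ge0$.

The minimal primes of $R$ contract to those of $R^{(n)}$, since both sets are the generic points of $\operatorname{Proj}R=\operatorname{Proj}R^{(n)}$. Thus $c\in R^\circ$, and Lemma 3 applies to $A=R_{\mathfrak m}$ and $c$.

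All the $F^e\xi$ lie in $K$. Their images in $\overline H^d(R)$ therefore lie in a finite-dimensional $k$-vector space, and so involve only finitely many degrees. But $F$ is injective on $\overline H^d(R)$ and multiplies degrees by $p$. Hence the image of $\xi$ has no component of nonzero degree. By (b), $\overline H^d(R)_0=0$, so $\xi$ is nilpotent. ∎

## 7. A correction to an auxiliary statement

Besides the lower bound recovered above, Theorem 6.3 of the preprint [MM] asserts that $f(R\#S)=f(R)+f(S)-1$ whenever $f(R)=b(R)$ and $f(S)=b(S)$. This assertion is not part of Theorems A–D, and it is false. Under those hypotheses, Theorem 1 gives

$$f(R\#S)=\min\{f(R),f(S)\}.$$

For example, let $R=S$ be the coordinate ring of a smooth ordinary plane cubic. Then $f(R)=b(R)=2$, and $f(R\#R)=2$ rather than $3$.
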